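\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\p}{{\bf p}}
\newcommand{\wA}{w^{AWGN}}
\newcommand{\wB}{w^{BSC}}

\title[LDPC codes with linear AWGN pseudocodeword weight]{LDPC codes with linear pseudocodeword weight on the Gaussian channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Expander graphs, LDPC codes, pseudocodeword weight, linear programming decoding, redundant parity checks}

\begin{document}

\begin{abstract}
Explicit low-density parity-check (LDPC) codes of any rate below one are constructed whose minimum pseudocodeword weight on the additive white Gaussian noise channel is linear in the block length $N$. As a consequence, any LDPC family can be modified, at an arbitrarily small cost in rate, so that unmodified linear programming (LP) decoding has exponentially small error probability at every noise level below its threshold. Dependent parity checks are shown to be indispensable: among all matrices with at most $(1-R)N$ rows, the best possible weight has order exactly $N/\log N$. The construction rests on an eigenvalue bound which says that the Gaussian pseudocodeword weight of an expander code is at least its designed distance. A companion bound proves a conjecture of Kelley and Sridhara. Finally, it is shown that no choice of parity-check matrices allows LP decoding to reach the capacity of the Gaussian or the binary symmetric channel.
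\end{abstract}

\maketitle

\section{Introduction}

Codes on sparse graphs \cite{gallager,tanner} are attractive because they can be decoded by enforcing one local constraint at a time. A decoder of this kind also sees the codewords of every finite cover of the graph, and these give rise to {\em pseudocodewords}. They determine exactly when the linear programming (LP) decoder fails \cite{fwk}, and they account for much of the behavior of iterative decoders \cite{vk05}. The minimum pseudocodeword weight, which depends on the channel, thus takes the place of the minimum distance. The basic asymptotic question is whether it can grow linearly with the block length $N$ at positive rate.

On the erasure channel and on the binary symmetric channel (BSC), expander graphs give a positive answer. This was shown by Feldman et al.\ \cite{fmssw} and by Kelley and Sridhara \cite{ks}, who treated four constructions of expander codes, called Cases A to D. On the additive white Gaussian noise (AWGN) channel the known results point the other way. Vontobel and Koetter proved that the weight is sublinear for every family of $(j,k)$-regular low-density parity-check (LDPC) codes with $3\le j<k$, however well the graphs expand \cite[Corollary 50]{vk05}. For a random linear code it is bounded by a constant, whichever parity-check matrix is used \cite{zsf}. Accordingly, the girth-based bounds on the error probability of LP decoding decay only like $\exp(-N^{\beta})$ with $\beta<1$ \cite{he}, and exponential decay for LDPC codes on this channel has been obtained by truncating the input of the decoder \cite{fkv}. To our knowledge, no family of parity-check matrices of positive rate, sparse or not, has been shown to have linear AWGN pseudocodeword weight.

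In this paper we show that such matrices exist. For every $\eta>0$ we construct explicit matrices with bounded row and column weights, rate at least $1-\eta$, and linear AWGN pseudocodeword weight (Theorem \ref{main}). Appending their rows to any given family makes the error probability of LP decoding exponentially small everywhere below the threshold of that family (Corollary \ref{exponent}). With additional random rows, the relative weight becomes $\eta/\log^{2+o(1)}(1/\eta)$, which is close to the limit $O(\eta/\log(1/\eta))$ imposed by the Hamming bound (Theorem \ref{tradeoff}). Our matrices have many more rows than columns, and some redundancy is unavoidable. Every matrix with at most $(1-R)N$ rows has a pseudocodeword of weight $O(N/\log N)$ (Theorem \ref{upper}), and this order is attained (Theorem \ref{tight}).

We begin with Cases C and D of \cite{ks}, where we show that the eigenvalue bounds on the minimum distance hold for the AWGN pseudocodeword weight with no loss. The same method proves Conjecture 1 of \cite{ks} on the BSC, with a factor of two to spare. We then add two constructions, Cases E and F, that use simple parity checks only. We end with a limit on what redundant checks can do: LP decoding over the fundamental polytope of a parity-check matrix stays a fixed distance below capacity (Theorem \ref{capacity}).

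\section{Preliminaries}

Parity-check matrices are binary, have $N$ columns, and may have dependent rows. We identify a row with its support. The rate of $H$ is $1-\mathrm{rank}_{\F_2}(H)/N$. For a real vector $\p$ we write $\E\p$ for the average of its components. Functions of vectors are applied componentwise.

\begin{definition}\cite{fwk,vk05}
The {\em fundamental cone} $\K(H)$ is the set of nonnegative vectors $\p$ such that
\begin{equation}\label{cone}
p_i\le \sum_{k\in h,\,k\ne i}p_k\qquad\mbox{for every row $h$ and every $i\in h$.}
\end{equation}
For a generalized LDPC code, in which every constraint node imposes a linear subcode, the cone consists of the vectors whose restriction to each constraint node is a nonnegative combination of words of the subcode. The elements of the cone are called {\em pseudocodewords}.
\end{definition}

The multiples of the pseudocodewords that come from finite covers are dense in the cone \cite{vk05}.

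\begin{definition}\cite{fkkr}
The {\em AWGN weight} of a nonzero pseudocodeword is
\[ \wA(\p)=\frac{(\sum_i p_i)^2}{\sum_i p_i^2}=N\,\frac{(\E\p)^2}{\E\p^2}. \]
Let $t$ be the least number of components of $\p$ that together carry at least half of $\sum_ip_i$. The {\em BSC weight} $\wB(\p)$ is $2t$ if the $t$ largest components carry exactly half, and $2t-1$ otherwise. The minima over nonzero pseudocodewords are denoted by $\wA_{\min}$ and $\wB_{\min}$.
\end{definition}

Both minima are at most the minimum distance $d_{\min}$. On a symmetric channel we may assume that the zero word is sent. If $\Lambda$ is the vector of log-likelihood ratios, the LP decoder succeeds exactly when $\langle\Lambda,\p\rangle>0$ for all nonzero pseudocodewords $\p$ \cite{fwk,vk05}. Ties count as errors.

The following facts are immediate from (\ref{cone}).
\begin{itemize}
\item If $\p,\p'\in\K(H)$ and $b\ge0$, then $\max(\p,\p')$ and $\min(\p,b)$ lie in $\K(H)$.
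\item Adding a row, or splitting a row into disjoint pieces, can only shrink the cone.
\item Deleting columns amounts to requiring that the corresponding components vanish. It does not decrease either minimum weight.
\end{itemize}

\section{Cases C and D}

In Case D, $G$ is a $(c,d)$-regular bipartite graph with $N$ edges, possibly parallel. The edges are the variable nodes. Each left vertex imposes a subcode of distance $\epsilon_1c$, and each right vertex imposes a subcode of distance $\epsilon_2d$. Let $\mu$ be the second largest singular value of the biadjacency matrix, and put
\[ \lambda=\mu/\sqrt{cd},\qquad \epsilon=\sqrt{\epsilon_1\epsilon_2}. \]
We regard functions of left or right vertices as functions of a uniformly random edge $(u,v)$. By the definition of $\mu$,
\begin{equation}\label{mix}
\E[f(u)g(v)]\le \E f\,\E g+\lambda\sqrt{\mathrm{Var}(f)\,\mathrm{Var}(g)}.
\end{equation}

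In Case C the variable nodes are the edges of a $d$-regular graph whose nontrivial eigenvalues have absolute value at most $\mu$, and all subcodes have distance $\epsilon d$. Copying a pseudocodeword to the bipartite double cover reduces this to Case D. Every bound of this section therefore holds in Case C with $\lambda=\mu/d$.

\subsection{Minimum distance}

The known bound in Case C is $d_{\min}\ge N\epsilon(\epsilon-\lambda)/(1-\lambda)$ \cite{ss,ks}. In Case D it is $d_{\min}\ge N(\epsilon^2-\lambda\bar\epsilon)$ \cite{jl}, where
\[ \bar\epsilon=\tfrac12\Big(\epsilon_1\sqrt{c/d}+\epsilon_2\sqrt{d/c}\Big)\ge\epsilon. \]
We refer to these as the designed distances.

\subsection{Minimum AWGN pseudocodeword weight}

We isolate the one property of the subcodes that is needed.

\begin{definition}
Let $\p$ be a nonnegative vector on the edges of $G$. Let $x(u)$ and $y(v)$ be its averages over the edges at a left vertex $u$ and at a right vertex $v$. We call $\p$ {\em $(\epsilon_1,\epsilon_2)$-balanced} if every edge $e=(u,v)$ satisfies
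\[ p_e\le x(u)/\epsilon_1\qquad\mbox{and}\qquad p_e\le y(v)/\epsilon_2. \]
\end{definition}

These inequalities are linear and hold for the words of the subcodes. Hence every pseudocodeword in Case D is balanced.

\begin{theorem}\label{awgn}
If $\epsilon>\lambda$, then every nonzero $(\epsilon_1,\epsilon_2)$-balanced vector satisfies
\[ \wA(\p)\ge N\,\frac{\epsilon(\epsilon-\lambda)}{1-\lambda}. \]
In particular, $\wA_{\min}$ is at least the designed distance in Cases C and D.
\end{theorem}

\begin{proof}
Scale $\p$ so that $\E\p=\E x=\E y=1$, and let $M=\E[xy]$. Since $x(u)$ is the conditional mean of $\p$ given $u$, we have $\E x^2=\E[\p x]$. Likewise $\E y^2=\E[\p y]$. Balance now gives
\begin{equation}\label{moments}
\E x^2\le M/\epsilon_2,\qquad \E y^2\le M/\epsilon_1,\qquad \E\p^2\le M/\epsilon^2.
\end{equation}
For $A,B\ge1$ we have $\sqrt{(A-1)(B-1)}\le\sqrt{AB}-1$. So (\ref{mix}) and (\ref{moments}) yield
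\[ M-1\le\lambda\Big(\sqrt{\E x^2\,\E y^2}-1\Big)\le\lambda\Big(\frac M\epsilon-1\Big), \]
that is,
\begin{equation}\label{Mbound}
M\le\frac{\epsilon(1-\lambda)}{\epsilon-\lambda}.
\end{equation}
The theorem follows, because $\wA(\p)=N/\E\p^2\ge N\epsilon^2/M$.
\end{proof}

\subsection{Minimum BSC pseudocodeword weight}

\begin{theorem}\label{bsc}
Let $\epsilon>2\lambda$ and $B=N(\epsilon^2/2-\lambda\epsilon)$. If $\p$ is nonzero and $(\epsilon_1,\epsilon_2)$-balanced, then any set of fewer than $B$ edges carries less than half of $\sum_ep_e$. Hence $\wB(\p)\ge2\lceil B\rceil-1$, and in Cases C and D the LP decoder corrects every pattern of fewer than $B$ errors.
\end{theorem}

\begin{proof}
We keep the notation of the last proof. By (\ref{Mbound}), $M\le2$. Let $S$ be a set of $\tau N<B$ edges. Let $s(u)$ be the fraction of the edges at $u$ that lie in $S$, and let $\phi(u)=\min(1,s(u)/\epsilon_1)$. Then $\E\phi^2\le\E\phi\le\tau/\epsilon_1$. By balance, the average of $\p1_S$ over the edges at $u$ is at most $\phi(u)x(u)$. Using balance again, and then (\ref{mix}) and (\ref{moments}), we get
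\[ \E[\p1_S]\le\E[\phi x]=\E[\phi\,\p]\le\frac{\E[\phi y]}{\epsilon_2}
\le\frac{\E\phi+\lambda\sqrt{\E\phi^2\,\E y^2}}{\epsilon_2}\le\frac{\tau+\lambda\sqrt{\tau M}}{\epsilon^2}. \]
Since $\tau M\le\epsilon^2$, the right side is at most $(\tau+\lambda\epsilon)/\epsilon^2<1/2$.
\end{proof}

\begin{remark}
\leavevmode
\begin{itemize}
\item Conjecture 1 of \cite{ks} asserts that $\wB_{\min}\ge N(\epsilon^2/2-\lambda\bar\epsilon)$ when $\epsilon_2d\ge\epsilon_1c>2\mu$. This hypothesis implies $\epsilon>2\lambda$, and the conjectured bound is at most $B\le2\lceil B\rceil-1$. So the conjecture is true.
\item For small $\lambda$, LP decoding was known to correct about a quarter of the designed distance \cite{fs,skachek}. Theorem \ref{bsc} raises this to one half, which had been reached by generalized minimum distance decoding \cite{sr}.
\end{itemize}
\end{remark}

\section{Case E}

Theorem \ref{awgn} applies to a simple LDPC code if balance can be forced by the inequalities (\ref{cone}) alone. Large $d$-regular graphs have $\lambda$ at least about $2/\sqrt d$. We therefore need a local parity-check matrix that forces $\epsilon$ above this value and still has rate close to one. The lines of a three-dimensional affine space in characteristic two provide such a matrix.

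\begin{definition}
Let $q=2^s$ with $s$ even. Let $A_q$ be the matrix whose columns are the points of $\F_q^3$ and whose rows are its affine lines. Let $G$ be a $q^3$-regular bipartite graph. At each vertex of $G$, identify the incident edges with the points of $\F_q^3$ in any way, and impose every row of $A_q$ as a simple parity check. The resulting matrix is denoted by $H(G,q)$.
\end{definition}

The matrix $H(G,q)$ has row weight $q$ and column weight $2(q^2+q+1)$. Expander codes with affine geometry subcodes were used by Hemenway, Ostrovsky and Wootters \cite{how} for a different purpose, local correction.

\subsection{Rate}

That $A_q$ has small binary rank is known. We include a proof, which follows the argument of Guo, Kopparty and Sudan for lifted codes \cite{gks}.

\begin{lemma}\label{rank}
The rank of $A_q$ over $\F_2$ is at most $(63/64)^{s/2}q^3$.
\end{lemma}

\begin{proof}
We may compute the rank over $\F_q$. The monomials $X_1^{a_1}X_2^{a_2}X_3^{a_3}$ with $0\le a_i<q$ form a basis for the functions on $\F_q^3$. Call a monomial good if, for some $t\in\{0,2,\dots,s-2\}$, the binary digits in positions $t$ and $t+1$ of all three exponents are zero. The fraction of monomials that are not good is $(63/64)^{s/2}$. It suffices to show that a good monomial sums to zero on every line.

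Substitute $X_i=\alpha_iT+\beta_i$. By Lucas' theorem, every power $T^\ell$ that occurs has $\ell=a_1'+a_2'+a_3'$, where the nonzero digits of $a_i'$ are among those of $a_i$. Thus $\ell\le3(q-1)$, and the residue of $\ell$ modulo $2^{t+2}$ is at most $3\cdot2^t-3$. The residues of $q-1$, $2(q-1)$ and $3(q-1)$ are at least $4\cdot2^t-3$. So $\ell$ is not a positive multiple of $q-1$, and therefore $\sum_{T\in\F_q}T^\ell=0$.
\end{proof}

\subsection{Minimum pseudocodeword weight}

We use the following theorem of Alon \cite{alon}. For fixed even $d\ge4$ and $\delta>0$, and for all sufficiently large $n$, one can construct in deterministic polynomial time a $d$-regular graph on $n$ vertices whose nontrivial eigenvalues have absolute value at most $2\sqrt{d-1}+\delta$.

\begin{theorem}\label{main}
For every $\eta\in(0,1/2]$ there is a $q\le\eta^{-O(1)}$ with the following property. For all sufficiently large $N$, one can construct in deterministic polynomial time a parity-check matrix $H$ with $N$ columns, rate at least $1-\eta$, row weights at most $q$ and column weights $2(q^2+q+1)$, such that
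\[ \wA_{\min}\ge\frac N{2q^2}\qquad\mbox{and}\qquad\wB_{\min}\ge\frac N{2q^2}-1. \]
Moreover, every $\p\in\K(H)$ satisfies
\begin{equation}\label{higher}
(\E\p^{5/2})^{2/5}\le2q^2\,\E\p.
\end{equation}
\end{theorem}

\begin{proof}
Let $s\ge14$ be the least even integer with $4(63/64)^{s/2}\le\eta$. Let $q=2^s$ and $d=q^3$. Suppose first that $d$ divides $N$. Let $G$ be the bipartite double cover of Alon's graph on $N/d$ vertices with $\delta=1$, so that $\lambda\le3q^{-3/2}$. Let $H=H(G,q)$. As $G$ has $2N/d$ vertices, Lemma \ref{rank} shows that $H$ has binary rank at most $\eta N/2$.

Let $\p\in\K(H)$, and consider an edge $e$ and one of its endpoints. The $q^2+q+1$ lines through $e$ partition the other edges at that endpoint. Adding the inequalities (\ref{cone}) for these lines shows that $(q^2+q+1)p_e$ is at most the sum of $\p$ at the endpoint. Hence $\p$ is $(1/q,1/q)$-balanced. With $\epsilon=1/q$ we have $\lambda\le\epsilon/4$, and the two weight bounds follow from Theorems \ref{awgn} and \ref{bsc}.

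To prove (\ref{higher}), let $\E\p=1$ and write $\|f\|=(\E|f|^{5/2})^{2/5}$. The operator that sends $g(v)$ to $\E[g\mid u]-\E g$ has norm at most $\lambda$ on $L^2$ and at most $2$ on $L^\infty$. By the Riesz--Thorin theorem, its norm on $L^{5/2}$ is at most
\[ \lambda^{4/5}2^{1/5}\le3q^{-6/5}\le\frac1{2q}. \]
Balance gives $x\le q\,\E[y\mid u]$, and so $\|x\|\le q+\|y\|/2$. By symmetry $\|y\|\le q+\|x\|/2$. Therefore $\|x\|\le2q$ and $\|\p\|\le q\|x\|\le2q^2$.

For general $N$, build the matrix of length $N'=d\lceil N/d\rceil\le2N$ and delete $N'-N$ columns. The rank is at most $\eta N$, and the minimum weights do not decrease. Passing from averages over $N'$ components to averages over $N$ components multiplies the left side of (\ref{higher}) by $(N'/N)^{2/5}$ and the right side by $N'/N$. So (\ref{higher}) is preserved.
\end{proof}

\begin{remark}
When $q^3$ divides $N$, the matrix is regular. This is consistent with \cite[Corollary 50]{vk05}, which assumes that the column weight is smaller than the row weight. That is the usual way to guarantee a positive rate. Here the rate comes instead from dependencies among the rows.
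\end{remark}

\subsection{Error probability}

Let $P_H(\sigma)$ be the block error probability of the LP decoder of $H$ on the AWGN channel with inputs $\pm1$ and noise variance $\sigma^2$. Let $Q$ be the standard Gaussian tail function. The next lemma is an LP counterpart of an argument of Tillich and Z\'emor for maximum-likelihood decoding \cite{tz}.

\begin{lemma}\label{iso}
Let $w=\wA_{\min}$. Then $P_H(\sigma)\ge Q(\sqrt w/\sigma)$. If $P_H(\sigma_0)\le1/2$ and $\sigma<\sigma_0$, then $P_H(\sigma)\le Q\big((1/\sigma-1/\sigma_0)\sqrt w\big)$.
\end{lemma}

\begin{proof}
Decoding succeeds exactly when the noise lies in
\[ Z=\{{\bf z}:\ \langle{\bf 1}+{\bf z},\p\rangle>0\mbox{ for all nonzero }\p\in\K(H)\}. \]
A pseudocodeword of weight $w$ gives the lower bound.

The set $Z$ is convex, and by the Cauchy--Schwarz inequality it contains the open ball of radius $\sqrt w$ about the origin. Write the noise as $\sigma{\bf g}$ with ${\bf g}$ standard Gaussian, and let $r=(1/\sigma-1/\sigma_0)\sqrt w$. The set $Z/\sigma_0$ has Gaussian measure at least $1/2$. By the Gaussian isoperimetric inequality \cite{borell}, its open $r$-neighborhood has measure at least $1-Q(r)$. If ${\bf g}$ lies in this neighborhood, then ${\bf g}={\bf a}+{\bf b}$ with $\sigma_0{\bf a}\in Z$ and $\|{\bf b}\|_2<r$. With $t=\sigma/\sigma_0$,
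\[ \sigma{\bf g}=t\,(\sigma_0{\bf a})+(1-t)\,\frac{\sigma{\bf b}}{1-t} \]
is then a convex combination of two points of $Z$.
\end{proof}

\begin{corollary}\label{exponent}
Let $\eta$, $q$, $N$ and $H$ be as in Theorem \ref{main}. Let $H_0$ be any matrix with $N$ columns, rate $R$ and $P_{H_0}(\sigma_0)\le1/2$. The matrix $H_1$ formed by the rows of $H_0$ and $H$ has rate at least $R-\eta$, and
\[ P_{H_1}(\sigma)\le\exp\Big(-\Big(\frac1\sigma-\frac1{\sigma_0}\Big)^2\frac N{4q^2}\Big)\qquad\mbox{for all }\sigma<\sigma_0. \]
\end{corollary}

\begin{proof}
The cone of $H_1$ is $\K(H_0)\cap\K(H)$. So $P_{H_1}(\sigma_0)\le1/2$, and $H_1$ has $\wA_{\min}\ge N/(2q^2)$. Apply Lemma \ref{iso} and the bound $Q(r)\le e^{-r^2/2}$.
\end{proof}

\section{A rank-oriented upper bound}

We now show that linear weight requires a matrix of almost full column rank over the real numbers. No assumption is made on the row or column weights. We use the known fact that $|{\bf z}|\in\K(H)$ whenever $H{\bf z}=0$ over $\mathbb R$, which follows from the triangle inequality (see \cite{dsv}).

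\begin{theorem}\label{upper}
If the real null space of $H$ has dimension $\kappa>4$, then
\[ \wA_{\min}\le\frac{9N^2}{\kappa\ln(\kappa/4)}. \]
In particular, if $H$ has at most $(1-R)N$ rows and $RN>4$, then $\wA_{\min}\le 9N/(R\ln(RN/4))$.
\end{theorem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the null space. Its diagonal entries lie in $[0,1]$ and sum to $\kappa$. So the set $A=\{v:\Pi_{vv}\ge\kappa/(2N)\}$ has at least $\kappa/2$ elements. For $v\in A$ define ${\bf x}^v$ by $x^v_u=|\Pi_{uv}|/\Pi_{vv}$. This is a pseudocodeword with
\[ x^v_v=1,\qquad\sum_u(x_u^v)^2=1/\Pi_{vv}\le2N/\kappa. \]
Let $W$ be the set of coordinates on which the null space is not identically zero. No row meets $W$ exactly once, so the indicator $1_W$ is also a pseudocodeword.

We look for a height above which the vectors ${\bf x}^v$ have little mass. Let $F_v(\tau)=\sum_u\max(x^v_u-\tau,0)$, and let $F$ be the average of $F_v$ over $v\in A$. Since $\int_0^\infty F_v(\tau)\,d\tau=\frac12\sum_u(x^v_u)^2$, we have $\int_0^\infty F(\tau)\,d\tau\le N/\kappa$. Put
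\[ L=\tfrac12\ln(\kappa/4),\qquad\tau_0=(\kappa L)^{-1/2},\qquad\tau_1=(4L)^{-1/2}. \]
Then $\int_{\tau_0}^{\tau_1}d\tau/\tau=L$. Hence some $\tau\in[\tau_0,\tau_1]$ has $F(\tau)\le N/(\kappa L\tau)$.

Let $t_0=\kappa L\tau^2\in[1,\kappa/4]$, and let $t=\lceil t_0\rceil=\theta t_0$. Then $1\le\theta\le2$ and $t\le|A|$. Let $S$ consist of $t$ elements of $A$ with the smallest values of $F_v(\tau)$. Consider the pseudocodeword
\[ \p=\max\Big(\tau1_W,\ \max_{v\in S}{\bf x}^v\Big). \]
It satisfies $\sum_up_u^2\ge t$ and $\sum_up_u\le\tau N+tF(\tau)\le(1+\theta)\tau N$. Therefore
\[ \wA(\p)\le\frac{(1+\theta)^2}{\theta}\cdot\frac{N^2}{\kappa L}\le\frac{9N^2}{2\kappa L}. \qedhere \]
\end{proof}

\begin{remark}
\leavevmode
\begin{itemize}
\item The theorem covers every matrix of rate $R$ with independent rows. By Lemma \ref{iso}, LP decoding with such matrices has error probability at least $\exp(-O(N/\log N))$ at every fixed noise level.
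\item A family with rate $R>0$ and linear weight must have real rank $N-O(N/\log N)$, while its binary rank is only $(1-R)N$. In Case E this drop in rank is supplied by Lemma \ref{rank}.
\end{itemize}
\end{remark}

\section{Case F}

Our last construction uses several layers of random checks, one for each order of magnitude that a component of a pseudocodeword may have. Combining expander codes of different degrees to control different scales is an idea from the work of Guruswami, Lee and Razborov on Euclidean subspaces of $\ell_1$ \cite{glr}.

\begin{definition}
Fix $\gamma\in(0,1]$. Let $b_i=2^ib_0$ and $j_i$, for $0\le i\le I$, be real numbers with $j_0\ge2$ and
\[ \sqrt2\,j_{i-1}\le j_i\le2j_{i-1}\quad(i\ge1),\qquad(\ln b_i)^{1+\gamma}\le j_i\le b_i\le N. \]
Put $K=j_0^\gamma$. Layer $i$ of the {\em layered matrix} consists of $\lceil j_i\rceil$ groups, each of $\lceil KN/b_i\rceil$ checks. Every variable node joins one uniformly random check in every group, and all choices are independent.
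\end{definition}

The number $m_i$ of checks in layer $i$ satisfies
\begin{equation}\label{rows}
j_i\le m_i\le4KNj_i/b_i.
\end{equation}

\subsection{Expansion}

Let $\psi(t,m)=t\ln(em/t)$, with $\psi(0,m)=0$. Concavity in $t$ gives
\begin{equation}\label{tangent}
\psi(t,m)\le at+me^{-a}\qquad\mbox{for every real }a.
\end{equation}
For a set $T$ of checks, let $T_i$ be its part in layer $i$. Let $e(T,U)$ be the number of edges between $T$ and a set $U$ of variable nodes. Let $D_i(U)$ be the number of edges from $U$ to layer $i$ minus the number of neighbors of $U$ in that layer.

\begin{lemma}\label{expansion}
With probability $1-O(\log N/N)$, the following hold for all $T$, $U$ and $i$:
\begin{align}
e(T,U)&\le\frac{2|U|}{KN}\sum_ib_i|T_i|+2\psi(|U|,N)+2\sum_i\psi(|T_i|,m_i),\label{disc}\\
D_i(U)&\le\frac{4j_ib_i|U|^2}{KN}+2\psi(|U|,N).\label{loss}
\end{align}
\end{lemma}

\begin{proof}
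Let $X$ be a sum of indicators. Suppose that the conditional probability of each, given the earlier ones, is bounded by a fixed number, and that these numbers sum to at most $\nu$. Then $e^X$ has mean at most $e^{(e-1)\nu}$, so $\Pr(X>2\nu+a)\le e^{-a}$.

The count $e(T,U)$ is a sum of independent indicators, one for each node of $U$ and each group. Here we may take $\nu=|U|\sum_ib_i|T_i|/(KN)$. The count $D_i(U)$ is the number of edges that hit an already hit check when the edges from $U$ to layer $i$ are exposed in turn. There are at most $2j_i|U|$ edges, and each does so with conditional probability at most $|U|b_i/(KN)$.

Finally, $\binom mt\le e^{\psi(t,m)}$ gives
\[ \sum_{t=1}^m\binom mte^{-2\psi(t,m)}\le\sum_{t=1}^m\Big(\frac t{em}\Big)^t\le\frac1m\sum_{t\ge1}te^{-t}\le\frac1m. \]
Both claims are trivial for empty $U$. By the union bound, (\ref{disc}) fails with probability at most $N^{-1}\prod_i(1+1/m_i)=O(1/N)$, and (\ref{loss}) fails with probability at most $(I+1)/N$.
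\end{proof}

\subsection{Minimum pseudocodeword weight}

\begin{lemma}\label{layers}
Suppose that (\ref{disc}) and (\ref{loss}) hold, and that $j_0$ exceeds a constant depending only on $\gamma$. Then every pseudocodeword of the layered matrix with $\E\p\le1$ satisfies
\[ \E\min(\p,2b_I)^2\le5j_0b_I/j_I. \]
\end{lemma}

\begin{proof}
Replacing $\p$ by $\min(\p,2b_I)$, we may assume that $\p\le2b_I$. Let $f(h)$ be the fraction of components that exceed $h$. Then $\int_0^\infty f\le1$ and $f(h)\le1/h$. Define
\[ \Phi(\p)=\sum_{i=0}^Ib_ij_if(b_i). \]
We will show that $\Phi(\p)\le j_0$. This suffices, since $b_i/j_i$ is nondecreasing and so
\[ \E\p^2=\int_0^{2b_I}2hf(h)\,dh\le2b_0+3\sum_ib_i^2f(b_i)\le\big(2j_0+3\Phi(\p)\big)\frac{b_I}{j_I}. \]
We have $\Phi(\p)\le j_0+4\Phi(\p/2)$, and $\Phi(2^{-t}\p)=0$ for large $t$. By downward induction on $t$, it is enough to prove $\Phi(\p)\le j_0$ under the assumption $\Phi(\p)\le5j_0$.

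Implied constants below depend only on $\gamma$. We use repeatedly that the $j_i$ grow geometrically and that $\ln b_i\le j_i^{1/(1+\gamma)}\le j_i^{1-\gamma/2}$.

Let $a_i$ be the power of two in $[j_i^{\gamma/8},2j_i^{\gamma/8})$, and let $\theta_i=b_i/a_i$. Let $V_i=\{v:p_v>\theta_i\}$ and $f_i=f(\theta_i)$. Then
\begin{equation}\label{fi}
f_i\le\frac{5j_0a_i^2}{b_ij_i}.
\end{equation}
Indeed, if $\theta_i=b_\ell$ with $\ell\ge0$, then $f_i\le5j_0/(b_\ell j_\ell)$ and $j_\ell\ge j_i/a_i$. Otherwise $a_i>2^i\ge j_i/j_0$, and (\ref{fi}) follows from $f_i\le a_i/b_i$.

Let $T_i$ be the set of checks in layer $i$ that have exactly one neighbor $v$ in $V_i$, and for which this neighbor has $p_v>b_i$. At most $2D_i(V_i)$ of the edges from $V_i$ to layer $i$ end in a check with two or more neighbors in $V_i$. Hence $|T_i|\ge j_if(b_i)N-2D_i(V_i)$, and
\begin{equation}\label{split}
\Phi(\p)\le\frac YN+\frac2N\sum_ib_iD_i(V_i),\qquad\mbox{where }Y=\sum_ib_i|T_i|.
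\end{equation}

We first bound the second term. Apply (\ref{loss}), then (\ref{tangent}) with $a=2\ln b_i$, and then (\ref{fi}). This gives
\[ \frac{b_iD_i(V_i)}N\le\frac{4j_ib_i^2f_i^2}K+4b_if_i\ln b_i+\frac2{b_i}
=O\Big(j_0^{2-\gamma}j_i^{\gamma/2-1}+j_0j_i^{-\gamma/4}\Big). \]
The sum over $i$ is $O(j_0^{1-\gamma/4})$.

We next bound $Y$. At a check in $T_i$, inequality (\ref{cone}) shows that the values $\min(p_u,\theta_i)$ of its neighbors sum to at least $b_i$. Let $U(h)=\{u:p_u>h\}$, and let $T(h)$ be the union of those $T_i$ with $\theta_i>h$. Summing over the checks and using (\ref{disc}), we obtain
\begin{align*}
Y&\le\int_0^\infty e(T(h),U(h))\,dh\\
&\le\frac{2Y}K+2N\int_0^\infty\psi(f(h),1)\,dh+2\sum_i\theta_i\psi(|T_i|,m_i).
\end{align*}
The first term is at most $Y/4$ when $j_0$ is large. By (\ref{tangent}) with $a=a_i/4$ and by (\ref{rows}), the third term is at most
\[ \frac Y2+8N\sum_ij_i^2e^{-a_i/4}=\frac Y2+O(N). \]
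For the second term, (\ref{tangent}) with $a=2\ln(1+h)$ gives
\begin{align*}
\int_0^\infty\psi(f(h),1)\,dh&\le1+2\ln(1+b_0)+2\sum_ib_if(b_i)\ln(1+2b_i)\\
&=O\Big(j_0^{1-\gamma/2}+j_0^{-\gamma/2}\Phi(\p)\Big)=O\big(j_0^{1-\gamma/2}\big).
\end{align*}
Thus $Y/N=O(j_0^{1-\gamma/2})$. By (\ref{split}), $\Phi(\p)=O(j_0^{1-\gamma/4})$, which is at most $j_0$ when $j_0$ is large.
\end{proof}

Used alone, the layered matrix shows that Theorem \ref{upper} has the right order.

\begin{theorem}\label{tight}
Fix $R\in(0,1)$. The largest value of $\wA_{\min}$ among matrices with $N$ columns and at most $(1-R)N$ rows is $\Theta(N/\log N)$.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{upper}. For the lower bound, let $\gamma=1/4$, let $b_0$ be a large constant, and let $I$ be maximal with $b_I\le N$. Put
\[ j_i=\max\Big(\sqrt{b_i},\ \frac{b_i}{\sqrt{b_0}\,\ln N}\Big). \]
For large $N$ these parameters are admissible, and $j_0=\sqrt{b_0}$. By (\ref{rows}) and $I+1\le2\ln N$, the number of rows is at most
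\[ 4b_0^{1/8}N\big(4b_0^{-1/2}+2b_0^{-1/2}\big)\le(1-R)N. \]
Take a layered matrix that satisfies (\ref{disc}) and (\ref{loss}). A pseudocodeword with $\E\p=1$ has $\p\le N<2b_I$. So Lemma \ref{layers} gives $\E\p^2\le5b_0\ln N$.
\end{proof}

Combined with Case E, a bounded number of layers is enough.

\begin{theorem}\label{tradeoff}
For every $\zeta\in(0,1)$ and all sufficiently small $\eta>0$, there are parity-check matrices of every sufficiently large length $N$, with rate at least $1-\eta$ and with row and column weights bounded independently of $N$, such that
\[ \wA_{\min}\ge\frac{\eta N}{\ln^{2+\zeta}(1/\eta)}. \]
\end{theorem}

\begin{proof}
Let $\ell=\ln(1/\eta)$ and $\gamma=\zeta/6$. Take the matrix of Theorem \ref{main} with $\eta/2$ in place of $\eta$, so that $q=2^s$ with $s=O(\ell)$. Append a layered matrix that satisfies (\ref{disc}) and (\ref{loss}), with parameters
\[ I=10s+5,\qquad j_i=2^i\ell^{1+2\gamma},\qquad b_0=16(I+1)j_0^{1+\gamma}/\eta. \]
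These are admissible for small $\eta$ and large $N$, because $\ln b_I=O(\ell)$. By (\ref{rows}), the layers have at most $\eta N/4$ rows. Split each row of layer $i$ into as few pieces of weight at most $\lceil b_i\rceil$ as possible. This adds at most $\sum_i2j_iN/b_i\le\eta N/8$ rows. The resulting matrix has bounded row and column weights and rate at least $1-\eta$.

Let $\p$ be a pseudocodeword with $\E\p=1$. Lemma \ref{layers} gives $\E\min(\p,2b_I)^2\le5b_0$. Since $b_I\ge2^I=(2q^2)^5$, inequality (\ref{higher}) gives
\[ \E[\p^21_{\p>2b_I}]\le(2b_I)^{-1/2}\,\E\p^{5/2}\le1. \]
Hence $\E\p^2\le5b_0+1=O(\ell^{2+5\gamma}/\eta)$. This is at most $\ell^{2+\zeta}/\eta$ for small $\eta$.
\end{proof}

\begin{remark}
By the Hamming bound, every long code of rate $1-\eta$ has $\wA_{\min}\le d_{\min}=O(\eta N/\log(1/\eta))$. So Theorem \ref{tradeoff} is optimal up to a factor $O(\log^{1+\zeta}(1/\eta))$.
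\end{remark}

\section{A gap to capacity}

With generalized constraints, LP decoding achieves the capacity of the BSC \cite{fs}. In view of Case E, one might hope to do the same with redundant simple checks. We show that this is impossible, even if all dual codewords are used as rows. The proof combines Gallager's entropy argument \cite{gallager} with a variant of the pseudocodeword by which Vontobel and Koetter bounded the thresholds of regular codes \cite{vk06}. Bazzi and Audah \cite{ba} proved related limits on the value of redundant checks for certain classes of LDPC codes.

\begin{theorem}\label{capacity}
Fix a binary-input AWGN channel, or a BSC with crossover probability in $(0,1/2)$, and let $C$ be its capacity. There is a $\Delta>0$ such that every sequence of parity-check matrices with $N\to\infty$ and vanishing LP block error probability has rate at most $C-\Delta+o(1)$.
\end{theorem}

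\begin{proof}
We may assume that the rate $R$ is at least $C/2$. Delete the coordinates that vanish on the whole code. The length still tends to infinity, the rate does not decrease, and the error probability does not increase. Now no row has weight one.

Choose $a>0$ such that $\beta=\Pr(\Lambda_1\le-a)>0$. Let $\bar\Lambda$ be the mean of $\Lambda_1$, and choose an integer $k\ge2$ with $\bar\Lambda/k<a\beta/8$. Call a row light if its weight is at most $k$. Let $rN$ be the binary rank of the light rows.

We claim that $r\ge\beta/2$ for large $N$. Suppose that $r<\beta/2$. With probability $1-o(1)$, the set $S=\{i:\Lambda_i\le-a\}$ has at least $3\beta N/4$ elements. The binary vectors supported on $S$ that satisfy the light rows then form a space of dimension at least $\beta N/4$. This space contains a vector ${\bf z}$ of weight at least $\beta N/4$, namely one that equals $1$ on an information set.

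Let $\p=\max({\bf z},1/k)$. It satisfies (\ref{cone}) at a light row, because ${\bf z}$ and the constant vector both do. At any other row, the right side of (\ref{cone}) is at least $1$. So $\p$ is a pseudocodeword. With probability $1-o(1)$,
\[ \langle\Lambda,\p\rangle=\frac1k\sum_i\Lambda_i+\Big(1-\frac1k\Big)\langle\Lambda,{\bf z}\rangle\le N\Big(\frac{\bar\Lambda}k-\frac{a\beta}8+o(1)\Big)<0, \]
and the decoder fails. This proves the claim.

Now send a uniformly random word $X\in\F_2^N$, and let $Y$ be the channel output. Write $\mathsf H$ for entropy in bits. By channel symmetry, the decoder recovers $X$ from $Y$ and the syndrome $HX$ with probability $1-o(1)$. Fano's inequality gives
\[ \mathsf H(HX\mid Y)=\mathsf H(X\mid Y)-\mathsf H(X\mid Y,HX)=(1-C)N-o(N). \]
The syndrome is determined by $(1-R)N$ of its bits, of which $rN$ may be taken from light rows. Let $\pi<1/2$ be the error probability of a hard decision on one symbol. The syndrome bit of a light row can be guessed from $Y$ with error probability at most $(1-(1-2\pi)^k)/2$. So its entropy given $Y$ is at most $1-\xi$, where $\xi>0$ depends only on the channel. Therefore
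\[ 1-C-o(1)\le1-R-r\xi, \]
and we may take $\Delta=\min(\beta\xi,C)/2$.
\end{proof}

\section{Conclusions}

Simple LDPC codes of any rate below one can have linear pseudocodeword weight on the AWGN channel, and hence a positive error exponent under unmodified LP decoding. Dependent checks are needed for this, since a matrix of positive rate with independent rows always falls short by a factor of order $\log N$. They do not suffice to bring LP decoding to capacity. For generalized expander codes, the pseudocodeword weight meets the designed distance on the AWGN channel and approaches it on the BSC.

Our results are asymptotic, and the degrees in Theorem \ref{main} are far too large for practical use. We do not know whether linear weight is compatible with small degrees or with large girth. The logarithmic gap between Theorem \ref{tradeoff} and the Hamming bound also remains open.

\end{document}
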